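\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,tikz}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\numberwithin{figure}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Kc}{\mathit{Kc}^-}
\newcommand{\Kcr}{\mathit{Kcr}^-}
\newcommand{\eg}{\widetilde g_4}
\newcommand{\ieg}{\widetilde{ig}_4}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\br}[1]{[\![#1]\!]}

\title{Rigid tangles, quotient knots, and equivariant surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Borodzik, Dai, Mallick and Stoffregen proved that the Borel complex of an involutive link is an invariant admitting cobordism maps. They deduced that the equivariant slice genus can exceed the isotopy-equivariant slice genus by any amount. We give short, independent proofs of both theorems. The first follows from a single lifting argument that covers all on-axis moves. The second needs neither Khovanov homology nor a computer: one quotient of their knot is a $(3,5)$ torus knot. This also determines the equivariant slice genus of their examples exactly.
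\end{abstract}

\maketitle

\section{Introduction}

A slice surface for a symmetric knot can be required to be symmetric, or only to be isotopic to its image under the symmetry. Borodzik, Dai, Mallick and Stoffregen \cite{BDMS} separated these two conditions using a Borel version of Bar-Natan homology. Here we reprove their invariance theorem and its main application. The two proofs, in Sections~\ref{sec:borel} and~\ref{sec:genus}, can be read independently.

\subsection{The Borel construction}
Let $\tau$ be rotation of $S^3$ by $\pi$ about an axis, and let $\F=\F_2$. A symmetric diagram $D$ of a $\tau$-invariant link gives an involution $\tau$ of the Bar-Natan complex $\Kc(D)$ over $\F[u]$. The \emph{Borel complex} is
\[
\Kc_Q(D)=\big(\Kc(D)\otimes\F[Q],\ \partial_Q=\partial+Q(1+\tau)\big),
\]
where $Q$ has bidegree $(1,0)$ and $u$ has bidegree $(0,-2)$. The reduced complex gives $\Kcr_Q(D)$ in the same way. A chain map is \emph{local} if it induces an isomorphism on homology once $u$ is inverted.

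\begin{thm}[{\cite[Theorem 1.1]{BDMS}}]\label{thm:borel}
The homotopy types of $\Kc_Q(L)$ and $\Kcr_Q(L)$ over $\F[u,Q]$ depend only on the Sakuma equivalence class of the involutive link $L$. An equivariant cobordism $\Sigma$ from $L_1$ to $L_2$ induces, after choices, chain maps
\[
\Kc_Q(\Sigma)\colon\Kc_Q(L_1)\to\Kc_Q(L_2),\qquad
\Kcr_Q(\Sigma)\colon\Kcr_Q(L_1)\to\Kcr_Q(L_2)
\]
of bidegree $(0,\chi(\Sigma))$. For a connected cobordism between strongly invertible knots, this bidegree is $(0,-2g(\Sigma))$ and $\Kcr_Q(\Sigma)$ is local.
\end{thm}

The proof computes no Reidemeister maps. For the tangles occurring in a move, the complex of morphisms has cohomology of dimension at most one, lying in degree zero. Every obstruction to making the usual map equivariant therefore vanishes.

\subsection{Equivariant and isotopy-equivariant slice genus}
Extend $\tau$ linearly over $B^4$. For a strongly invertible knot $K$, let $\eg(K)$ be the least genus of a smooth oriented slice surface $\Sigma$ with $\tau\Sigma=\Sigma$. Let $\ieg(K)$ be the least genus when $\tau\Sigma$ need only be isotopic to $\Sigma$ rel boundary.

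\begin{thm}\label{thm:genus}
Let $J=17nh_{74}$ be Hayden's strongly invertible knot \cite{Hayden}, shown in Figure~\ref{fig:J}. For every $m\ge1$, and however the equivariant connected sum is formed,
\[
\eg(\#_mJ)=m\qquad\text{and}\qquad\ieg(\#_mJ)\le1.
\]
\end{thm}

This strengthens \cite[Theorem 1.3]{BDMS}, where the lower bound is $\lceil m/2\rceil$.

The two fixed points on $K$ cut the axis into arcs $h_1$ and $h_2$. The \emph{quotient knots} of $K$ are $q_i(K)=(K\cup h_i)/\tau\subset S^3/\tau\cong S^3$. Put $\varphi=\upsilon-\sigma/2$, where $\sigma$ is the signature and $\upsilon$ is the concordance homomorphism of Ozsv\'ath, Stipsicz and Szab\'o \cite{OSS}.

\begin{thm}\label{thm:bound}
Every strongly invertible knot $K$ satisfies
\begin{enumerate}
\item $|\varphi(q_1(K))|+|\varphi(q_2(K))|\le2\eg(K)$;
\item $|\varphi(q_1(K))+\varphi(q_2(K))+\sigma(K)/2|\le\eg(K)$.
\end{enumerate}
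\end{thm}

The quotient knots of $J$ turn out to be the unknot and $T_{3,-5}$, which has $\varphi=-1$. Part (1) is an Euler characteristic count, and it already gives the bound $\lceil m/2\rceil$. Part (2) is needed only for the exact value.

\subsection{Comparison with other works}
Following Lobb and Watson \cite{LW}, the proof of Theorem~\ref{thm:borel} in \cite{BDMS} treats the moves one at a time. It uses explicit maps and homotopies for M1 and M2, and a mapping cone argument for M3. The closest precedent for our proof is Sano's uniform treatment of the moves for the truncation $Q^2=0$ \cite[Section 2.2]{Sano}, extended to tangles in \cite{SanoII}. We carry that strategy to all orders in $Q$ and include the Morse moves.

Lemma~\ref{lem:rigid} is the rigidity argument of Bar-Natan \cite[Section 8]{BN} and Khovanov \cite{Kh}, applied in every homological degree. A related strengthening appears in \cite[Section 4.6]{SanoY}. The symmetry $x\mapsto x+u$ and the splitting in Section~\ref{sec:reduced} are also known \cite{KS,Wigderson}. We use them to do without basepoints.

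The genus bound in \cite{BDMS} combines Theorem~\ref{thm:borel} with a computer calculation for $J$, a case analysis of its Borel differential, a connected sum formula, Koszul duality, and a calculation in tensor powers. Our proof uses none of these. Its only Floer-theoretic input is the non-equivariant Theorem~\ref{thm:oss}, together with $\upsilon(T_{3,5})$.

Quotient knots go back to Sakuma \cite{Sakuma}. Boyle and Issa \cite{BI} use quotients to study equivariant genera, and Boyle and Chen \cite{BC} use them for equivariant unknotting numbers. The covering argument for Theorem~\ref{thm:bound}(2) is of the kind used in \cite{AB,GR}. The tubing argument for $\ieg\le1$ is that of \cite{BDMS}, and is included for completeness.

\section{Background and Preliminaries}

Everything is smooth. Links and cobordisms are oriented unless stated otherwise.

\subsection{Involutive links and their diagrams}
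An \emph{involutive link} is a $\tau$-invariant link. Two are \emph{Sakuma equivalent} if they are related by an orientation-preserving diffeomorphism of $S^3$ commuting with $\tau$. A cobordism in $S^3\times I$ is \emph{equivariant} if it is invariant under $\tau\times\mathrm{id}$. Our diagrams are \emph{transvergent}: the axis is a vertical line in the page. We use the same topological input as \cite{BDMS}.

\begin{thm}[{\cite[Section 2]{LW}, \cite[Theorems 1.1 and 1.2]{BDMS2}}]\label{thm:moves}
Up to equivariant isotopy rel boundary, an equivariant cobordism is given by a movie whose steps are of the following types:
\begin{enumerate}
\item[(a)] an equivariant planar isotopy, or the I-move, which passes a strand through $\infty$;
\item[(b)] a Reidemeister or Morse move in a disk off the axis, together with its image under $\tau$;
\item[(c)] one of the on-axis moves R1, R2, M1, M2, M3;
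\item[(d)] an on-axis birth, death or saddle, possibly singular.
\end{enumerate}
Diagrams of Sakuma equivalent links are related by such steps without Morse moves, together with the R-move, which rotates the page by $\pi$.
\end{thm}

A move of type (c) takes place in a symmetric disk, and its two tangles are related by ordinary Reidemeister moves in that disk. One of the two tangles is a braid diagram. It is one arc for R1, two disjoint arcs for R2, and a single crossing for M2. For M1 and M3 it consists of three and four pairwise crossing chords, respectively.

Singular moves of type (d) occur at isolated fixed points of $\tau$ on the cobordism. They create or destroy a one-crossing unknot, or pass between a crossing and one of its smoothings.

\subsection{Bar-Natan homology}
For a tangle diagram $T$ with $2n$ endpoints, let $\br T$ be its cube of resolutions in Bar-Natan's category \cite{BN}, with coefficients in $\F$. Morphisms are linear combinations of undotted cobordisms $S$, of quantum degree $\chi(S)-n$, modulo the sphere, torus and four-tube relations. In characteristic two, a cobordism with a sphere or torus component is zero. The complex $\br T$ is compatible with planar gluing, and Reidemeister moves induce homotopy equivalences \cite[Theorems 1 and 2]{BN}.

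For a link diagram $D$, we obtain $\Kc(D)$ from $\br D$ by applying the TQFT of the Frobenius algebra
\[
\mathcal A=\F[u][x]/(x^2+ux),\qquad\epsilon(1)=0,\quad\epsilon(x)=1.
\]
An orientation $o$ of $D$ determines a cycle $\mathfrak s_o$ as follows. Checkerboard color the oriented resolution, with the region at $\infty$ white. Label a circle $x$ if the region on its left is black, and $x+u$ otherwise.

\begin{thm}[{\cite{Rasmussen,Turner}; see also \cite[Section 2]{LS}}]\label{thm:lee}
The classes $[\mathfrak s_o]$ form a basis of $u^{-1}H_*(\Kc(D))$ over $\F[u^{\pm1}]$. Suppose that every component of an oriented cobordism from $(D,o)$ to $(D',o')$ meets the incoming end. Then the map of a movie for it sends $[\mathfrak s_o]$ to a power of $u$ times $[\mathfrak s_{o'}]$.
\end{thm}

\subsection{Nonorientable surfaces}

\begin{thm}[{\cite[Theorems 1.1 and 1.2]{OSS}, \cite{GL}}]\label{thm:oss}
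Let $S\subset B^4$ be a connected, possibly nonorientable surface bounded by a knot $K$. Let $e(S)$ be its normal Euler number and $W_S$ the double cover of $B^4$ branched along $S$. Then
\[
\Big|\upsilon(K)-\frac{e(S)}4\Big|\le\frac{b_1(S)}2,\qquad
\sigma(W_S)=\sigma(K)-\frac{e(S)}2,\qquad
|\varphi(K)|\le b_1(S).
\]
\end{thm}

The invariant $\varphi$ is additive, ignores the orientation of the knot, and changes sign under mirroring. We have $\sigma(T_{3,5})=-8$, and the torus knot formula \cite[Theorem 1.3]{OSS} gives $\upsilon(T_{3,5})=\max\{-4,-3,-3,-4\}=-3$. Hence $\varphi(T_{3,-5})=-1$.

\section{The Borel Construction}\label{sec:borel}

\subsection{Algebraic setup}\label{sec:reduced}
The substitution $x\mapsto x+u$ is an algebra automorphism of $\mathcal A$ preserving $\epsilon$. Applying it to all circles at once gives an involution $\rho$ of $\Kc(D)$. It commutes with $\tau$ and with the map of every undotted cobordism. Define $\Kcr(D)$ to be the subcomplex fixed by $\rho$.

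This is the usual reduced complex, up to the customary grading shift. To see this, choose a point $p$ on $D$, and let $x_i$ denote $x$ on the $i$th circle of a resolution. The module at that resolution is $B\oplus x_pB$, where $B$ is the subalgebra generated by the sums $x_i+x_j$. For $a,b\in B$ we have $\rho(a+x_pb)=a+x_pb+ub$, so the fixed part is $B$. Thus $\Kcr(D)$ is the unpointed reduced complex of \cite{BDMS}, and
\begin{equation}\label{eq:split}
\Kc(D)=\Kcr(D)\oplus x_p\Kcr(D)
\end{equation}
as complexes. Multiplication by $x_p$ identifies the first summand with the second, which is the pointed reduced complex. This identification commutes with $\tau$ when $p$ is on the axis.

From now on $C$ stands for either $\Kc$ or $\Kcr$. Every morphism in Bar-Natan's category acts on both.

\begin{lem}\label{lem:modQ}
Let $f_Q\colon C_Q(D)\to C_Q(D')$ be a homogeneous $\F[u,Q]$-linear chain map of homological degree zero. If $f_Q$ is a homotopy equivalence modulo $Q$, then it is a homotopy equivalence. The same holds with $u$ inverted.
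\end{lem}

\begin{proof}
Take a contraction of the cone of $f_Q$ modulo $Q$, and extend it $Q$-linearly to a map $H$. On the cone of $f_Q$ we have $[\partial_Q,H]=1+N$, where $N$ has degree zero and is divisible by $Q$. The generators lie in finitely many homological degrees and $Q$ has degree one, so $N$ is nilpotent. Thus $1+N$ is a null-homotopic automorphism, and the cone is contractible.
\end{proof}

\subsection{Rigidity and lifting}

\begin{defn}\label{def:elementary}
Start with a pair of crossingless tangles and a cobordism $f_0$ between them, of one of these kinds:
\begin{itemize}
\item the identity of a tangle without closed components;
\item the birth or death of a circle in an otherwise empty disk;
\item the saddle between the two matchings of four points.
\end{itemize}
We may repeatedly add the same crossing to both tangles at two adjacent endpoints, extending $f_0$ by the identity. We may also perform Reidemeister moves on either tangle, composing $f_0$ with their maps. A resulting pair $(T,T')$ is \emph{elementary}, and $f_0\colon\br T\to\br{T'}$ is its \emph{standard map}.
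\end{defn}

Ordinary Reidemeister and Morse moves give elementary pairs. So do the moves of type (c), since a braid diagram is built from parallel arcs by adding crossings. So do those of type (d). In particular, a singular saddle arises from a planar one by adding a crossing and then removing a kink.

For an elementary pair, let $V^k$ be the space of all morphisms $\br T\to\br{T'}$ of homological degree $k$ and of the same quantum degree as $f_0$. These form a bounded complex $V$ with differential $df=\partial f+f\partial$.

\begin{lem}\label{lem:rigid}
The cohomology $H^*(V)$ is spanned over $\F$ by $[f_0]\in H^0(V)$.
\end{lem}

\begin{proof}
For the crossingless pairs, $V$ is concentrated in degree zero and $f_0$ is a union of disks, one for each boundary circle. Any other cobordism with this boundary either has smaller Euler characteristic or contains a sphere or torus. So $f_0$ spans $V$.

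In general, $H^k(V)$ consists of homotopy classes of chain maps of a fixed bidegree. Composing with a homotopy equivalence is a bijection on these classes. So is adding a crossing to both tangles, because adding the opposite crossing is inverse to it up to a natural Reidemeister~II equivalence.
\end{proof}

\begin{lem}\label{lem:lift}
Suppose transvergent diagrams $D$ and $D'$ differ by an elementary pair $(T,T')$ in a symmetric disk. Then the standard map $C(D)\to C(D')$ is the reduction modulo $Q$ of a chain map $f_Q\colon C_Q(D)\to C_Q(D')$ of the same bidegree.
\end{lem}

\begin{proof}
The symmetry permutes the resolutions of $T$, and those of $T'$, by reflecting them in the axis. Reflecting cobordisms gives an involution $f\mapsto f^\tau$ of the complex $V$. We construct $f_k\in V^{-k}$ with
\begin{equation}\label{eq:tower}
df_{k+1}=f_k+f_k^\tau\qquad(k\ge0).
\end{equation}
By Lemma~\ref{lem:rigid}, $H^0(V)$ has at most one nonzero element. Hence $[f_0^\tau]=[f_0]$, and $f_1$ exists. For $k\ge1$, the element $df_k=f_{k-1}+f_{k-1}^\tau$ is fixed by the involution, so $f_k+f_k^\tau$ is a cycle. It is a boundary because $H^{-k}(V)=0$, so $f_{k+1}$ exists. Since $V$ is bounded, only finitely many $f_k$ are nonzero.

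Extend each $f_k$ by the identity outside the disk and apply the TQFT. This gives maps $f_k\colon C(D)\to C(D')$, and $f_k^\tau$ becomes $\tau f_k\tau$. Put $g_k=\tau^kf_k$. Multiplying \eqref{eq:tower} on the left by $\tau^{k+1}$ gives
\[
\partial g_{k+1}+g_{k+1}\partial=\tau g_k+g_k\tau.
\]
Therefore $f_Q=\sum_kQ^kg_k$ commutes with $\partial_Q$.
\end{proof}

\subsection{Invariance and cobordism maps}

\begin{proof}[Proof of Theorem~\ref{thm:borel}]
We assign a map of Borel complexes to each step in Theorem~\ref{thm:moves}.

A planar isotopy, I-move or R-move identifies the two cubes of resolutions equivariantly. We use this isomorphism, composed with $\rho$ in the case of the I-move.

For type (b), let $f$ be the standard map in one disk, and use its reflection $f^\tau$ in the other. By Lemma~\ref{lem:rigid}, $f^\tau$ is homotopic to the standard map there. The map $f\otimes f^\tau$ commutes with $\tau$, and we extend it $Q$-linearly.

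For types (c) and (d), we use Lemma~\ref{lem:lift}.

For every step without a Morse move, the map is a homotopy equivalence modulo $Q$. By Lemma~\ref{lem:modQ} it is a homotopy equivalence, which proves invariance. Composing the maps along a movie of $\Sigma$ defines $C_Q(\Sigma)$. Its bidegree is that of the ordinary cobordism map, namely $(0,\chi(\Sigma))$.

It remains to prove locality. For a knot, Theorem~\ref{thm:lee} and \eqref{eq:split} show that $u^{-1}H_*(\Kcr)$ is one copy of $\F[u^{\pm1}]$, in homological degree zero. The graded involution $\tau$ acts trivially on it. So the spectral sequence of the $Q$-adic filtration collapses, and $u^{-1}H_*(\Kcr_Q)\cong\F[u^{\pm1},Q]$.

Let $\Sigma$ be a connected cobordism between knots, and let $\Phi$ be $\Kc_Q(\Sigma)$ modulo $Q$. An I-move reverses the checkerboard coloring, so our map for it, which includes $\rho$, sends each $\mathfrak s_o$ to $\mathfrak s_o$. By Theorem~\ref{thm:lee} and the gradings, it agrees on $u^{-1}H_*$ with the map of an ordinary isotopy sweeping the strand across the diagram. Hence $\Phi$ agrees on $u^{-1}H_*$ with the map of an ordinary movie of a connected oriented surface. By Theorem~\ref{thm:lee} it is an isomorphism there.

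By \eqref{eq:split}, the restriction of $\Phi$ to $\Kcr$ is then injective on $u^{-1}H_*$. A homogeneous injection of $\F[u^{\pm1}]$ into itself is an isomorphism. Since all graded $\F[u^{\pm1}]$-modules are free, this restriction is a homotopy equivalence after inverting $u$. By Lemma~\ref{lem:modQ}, so is $\Kcr_Q(\Sigma)$.
\end{proof}

\section{Equivariant Genus}\label{sec:genus}

\subsection{Quotient surfaces}
Let $\Delta\subset B^4$ be the fixed disk of $\tau$. In an equivariant tubular neighborhood $\Delta\times\mathbb C$ we have $\tau(z,w)=(z,-w)$. The coordinates $(z,w^2)$ make $B^4/\tau$ a standard smooth $4$-ball.

\begin{lem}\label{lem:quotient}
If a strongly invertible knot $K$ bounds an invariant slice surface $\Sigma$ of genus $g$, then $q_1(K)$ and $q_2(K)$ bound connected, possibly nonorientable surfaces $S_1,S_2\subset B^4/\tau$ with
\[
b_1(S_1)+b_1(S_2)=2g.
\]
\end{lem}

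\begin{proof}
As usual $\Sigma$ is connected; closed components may be discarded. Since $\tau$ reverses the orientation of $K$, it reverses that of $\Sigma$. So its fixed set $\Gamma=\Sigma\cap\Delta$ is a $1$-manifold with two endpoints. It consists of an arc and some circles, and $\chi(\Gamma)=1$.

Checkerboard color $\Delta\setminus\Gamma$. This writes $\Delta=P_1\cup P_2$, with $P_1\cap P_2=\Gamma$ and $\partial P_i=\Gamma\cup h_i$. Set
\[
S_i=(\Sigma/\tau)\cup_\Gamma P_i.
\]
Choose the tubular neighborhood of $\Delta$ so that $\Sigma$ meets it in a bundle of real lines over $\Gamma$. Then $\Sigma/\tau$ meets it in a bundle of rays normal to $\Delta$. Thus $S_i$ is an embedded surface with a corner along $\Gamma$, which we round. Its boundary is $q_i(K)$. It is connected because every component of $P_i$ meets $\Gamma$.

Finally, $2\chi(\Sigma/\tau)=\chi(\Sigma)+\chi(\Gamma)=2-2g$ and $\chi(P_1)+\chi(P_2)=\chi(\Delta)+\chi(\Gamma)=2$. So $\chi(S_1)+\chi(S_2)=2-2g$, and $b_1(S_i)=1-\chi(S_i)$ gives the claim.
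\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
Part (1) follows from Lemma~\ref{lem:quotient} and the inequality $|\varphi|\le b_1$ of Theorem~\ref{thm:oss}.

For (2), the mod $2$ linking numbers with $S_1$ and $S_2$, taken before rounding, define a branched $(\Z/2)^2$-cover $W$ of $B^4/\tau$. We have $S_1+S_2=\Delta$ as mod $2$ chains. So the three intermediate double covers are $W_{S_1}=W/t_1$, $W_{S_2}=W/t_2$ and $B^4=W/t_1t_2$, where $t_1,t_2$ generate the deck group. The cover $W\to B^4$ is branched exactly along $\Sigma$, so $\sigma(W)=\sigma(K)$.

By transfer, the fixed subspace of a deck involution $t$ on $H_2(W;\mathbb Q)$ is $H_2(W/t;\mathbb Q)$, with intersection form scaled by $2$. Since $H_2(B^4)=0$, we get $t_1t_2=-1$. The fixed subspaces of $t_1$ and $t_2$ are therefore complementary and orthogonal, and
\[
\sigma(K)=\sigma(W_{S_1})+\sigma(W_{S_2})
=\sigma(q_1(K))+\sigma(q_2(K))-\tfrac12\big(e(S_1)+e(S_2)\big).
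\]
Adding the first inequality of Theorem~\ref{thm:oss} for $S_1$ and $S_2$ gives
\[
\big|\upsilon(q_1(K))+\upsilon(q_2(K))-\tfrac14\big(e(S_1)+e(S_2)\big)\big|\le g.
\]
Eliminating $e(S_1)+e(S_2)$ proves (2).
\end{proof}

\subsection{The quotient knots of $J$}
The knot $J$ bounds the invariant genus one Seifert surface $F$ of Figure~\ref{fig:J}.\footnote{We have transcribed Hayden's knot and its symmetry from \cite[Figure 1]{Sano}, at $n=0$; see also \cite{DMS,HS}. Its census name is given as $17nh_{73}$ in \cite{Sano} and as $17nh_{74}$ in \cite{BDMS}. We use only the diagram.} Four band ends rise from a disk centered on the axis. Read upward, they form the braid
\[
s_2\,s_1^{-1}s_3^{-1}\,s_2^{-2},
\]
where in $s_i$ the strand moving right passes in front. At the top, the first is joined to the second and the third to the fourth. Each of the two resulting bands has one left-handed full twist relative to the page.

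\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9,
 und/.style={line width=1.3pt},
 ovr/.style={line width=1.3pt,preaction={draw=white,line width=6pt,-}}]
\draw[fill=gray!20] (-2,-0.7) rectangle (2,0);
\draw[und] (-1.5,0)--(-1.5,1) (1.5,0)--(1.5,1);
\draw[und] (0.5,0) to[out=90,in=-90] (-0.5,1);
\draw[ovr] (-0.5,0) to[out=90,in=-90] (0.5,1);
\foreach \a/\b/\c/\d in {-1.5/-0.5/1/2,0.5/1.5/1/2,-0.5/0.5/2/3,-0.5/0.5/3/4}{
 \draw[und] (\a,\c) to[out=90,in=-90] (\b,\d);
 \draw[ovr] (\b,\c) to[out=90,in=-90] (\a,\d);}
\draw[und] (-1.5,2)--(-1.5,4) arc(180:0:0.5);
\draw[und] (1.5,2)--(1.5,4) arc(0:180:0.5);
\node[draw,fill=white,inner sep=2pt] at (-1.5,0.5) {\small$-1$};
\node[draw,fill=white,inner sep=2pt] at (1.5,0.5) {\small$-1$};
\draw[dashed,gray] (0,-1)--(0,4.8);
\node[left] at (-1.5,3) {$\alpha$};
\node[right] at (1.5,3) {$\beta$};
\node[right] at (0,-0.35) {$h_1$};
\begin{scope}[xshift=6.5cm]
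\draw[dashed,gray] (0.25,-1)--(0.25,4.8);
\draw[und,->] (0,0.5) to[out=210,in=0] (-1,-0.35)
 to[out=180,in=-90] (-1.5,0.3)--(-1.5,1)
 to[out=90,in=-90] (-0.5,2) to[out=90,in=210] (-0.08,2.45);
\draw[und,->] (0,2.5) to[out=150,in=-90] (-0.5,3)
 to[out=90,in=210] (-0.08,3.45);
\draw[und] (0,3.5) to[out=150,in=-90] (-0.5,4) arc(0:180:0.5)--(-1.5,2);
\draw[ovr] (-1.5,2) to[out=-90,in=90] (-0.5,1);
\draw[und,->] (-0.5,1) to[out=-90,in=150] (-0.08,0.55);
\foreach \y/\n in {3.5/A,2.5/B,0.5/C}{
 \fill (0,\y) circle (2pt); \node[right] at (0.3,\y) {$\n$};}
\end{scope}
\end{tikzpicture}
\caption{Left: the surface $F$ bounded by $J$, with bands drawn as their cores. Each box is a left-handed full twist. Right: the core of $F/\tau$. It hooks around the axis at $A$, $B$ and $C$, arriving at the back and leaving at the front.}\label{fig:J}
\end{figure}

Let $\alpha$ and $\beta=\tau\alpha$ be the closed cores of the bands, oriented upward from the outer feet. Each has one self-crossing, which is positive. From the top, their three mutual crossings $A,B,C$ have signs $-,-,+$. Let $h_1$ be the half-axis contained in $F$.

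\begin{lem}\label{lem:J}
The knot $q_1(J)$ is trivial, and $q_2(J)=T_{3,-5}$.
\end{lem}

\begin{proof}
The quotient is drawn by keeping the left half of the diagram. Each crossing on the axis becomes a hook around the axis, joining the under-strand to the over-strand. The surface $F/\tau$ is a M\"obius band with boundary $q_1(J)$. Its core $c$ is shown on the right of Figure~\ref{fig:J}.

\emph{The first quotient.} Ignoring the axis, $c$ has a single positive crossing, so it is unknotted. Orient both edges of the M\"obius band along $c$. At each hook the band folds over, and its edges cross once, with the sign of the original crossing $A$, $B$ or $C$. Counting the writhe of $c$, the full twist and the three folds, we find that $q_1(J)$ is the $(2,k)$ cable of $c$ with
\[
k=2-2+(-1-1+1)=-1.
\]
So $q_1(J)$ is trivial.

\emph{A braid for the first quotient.} Each of the three arcs of $c$ runs from front to back. Taking depth as time, $c$ is thus a closed braid about the axis, given by a motion of three points in the left half-plane. Number points from the top. Write $i$ for the counterclockwise exchange of points $i$ and $i+1$, and $\bar\imath$ for its inverse. Since time runs away from the viewer, $i$ is a left-handed crossing.

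The following motion has the diagram of Figure~\ref{fig:J}. The point at $A$ moves down, passing to the left of $B$, and waits just beyond the crossing of $c$. The point at $B$ moves up to $A$. The point at $C$ then moves up to $B$, passing to the left of the waiting point, which finally moves to $C$. The first exchange is counterclockwise and the second is clockwise, so $c$ is the closure of $1\bar2$.

The boundary of the M\"obius band is obtained by doubling each strand and inserting half twists. Since $1\bar2$ has exponent sum zero and $k=-1$, the twists total one left-handed half twist. We gather them in one place by sliding them along the band, without passing $h_1$. Then $q_1(J)$ is the closure of the $6$-braid
\[
b=2132\cdot1\cdot\bar4\bar3\bar5\bar4.
\]

\emph{The second quotient.} The lowest of the six points begins its motion by running along the edge of $F/\tau$, without crossings, to the top of $h_1$, and then down $h_1$. To obtain $q_2(J)$, it must follow $h_2$ instead: up the axis, through $\infty$, and back to the bottom of $h_1$. These two paths differ by the boundary of the half-plane, traversed counterclockwise. Pushed inward, this boundary is a loop of the sixth point around the other five. Hence $q_2(J)$ is the closure of
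\[
b\cdot54321\cdot12345.
\]

We simplify using the braid relations $i\cdot(n\cdots21)=(n\cdots21)\cdot(i+1)$ and $(i+1)\cdot(12\cdots n)=(12\cdots n)\cdot i$ for $i<n$. They give
\[
\bar4\bar3\bar5\bar4\cdot54321=\bar4\bar3\cdot4321\cdot\bar5=321\cdot\bar4\bar5,
\qquad
\bar4\bar5\cdot12345=12345\cdot\bar3\bar4.
\]
So the braid is $w\cdot45\bar3\bar4$, where $w=2132\cdot1\cdot321\cdot123$. A Markov move deletes the only $5$, leaving $w\cdot4\bar3\bar4=w\cdot\bar3\bar43$. A second deletes the only $\bar4$, leaving the $4$-braid $w$.

Moving the last letter of $w$ to the front gives $\delta^3\cdot12$, where $\delta=321$. From $\delta\cdot3=2\cdot\delta$ and $\delta\cdot2=1\cdot\delta$ we get
\[
\delta^3=1\cdot\delta^2\cdot21=12\cdot\delta\cdot(21)^2=123\cdot(21)^3.
\]
A third Markov move deletes the only $3$. What remains is the $3$-braid $12\cdot(21)^3\cdot12=(12)^5$. Its crossings are left-handed, so its closure is $T_{3,-5}$.
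\end{proof}

\subsection{Connected sums}

\begin{lem}\label{lem:upper}
For all $m\ge1$, the knot $\#_mJ$ is slice and $\ieg(\#_mJ)\le1$.
\end{lem}

\begin{proof}
The curve $\alpha$ is unknotted and has framing $1-1=0$ in $F$. Push $F$ equivariantly into $B^4$ and compress it along a standard disk for $\alpha$. This gives a slice disk $E$ for $J$. The pushed-in $F$ is obtained by adding a tube to $E$, and by symmetry also by adding a tube to $\tau E$.

We claim that $\pi_1(B^4\setminus E)=\Z$. Let $N\subset F$ be an annulus about $\alpha$. Then $E$ is the ribbon disk formed from the unlink $\partial N$ and one band along $\beta$. Its group is $\langle\mu_1,\mu_2\mid\mu_2=\gamma^{-1}\mu_1\gamma\rangle$, where the $\mu_i$ are meridians of $\partial N$ and $\gamma$ is a push-off of $\beta$ to either side of $F$. The two push-offs have linking numbers $(-1-1+1\pm1)/2$ with $\alpha$. Choose the one with linking number zero. It is null-homotopic in the solid torus $S^3\setminus N$, so the relation is $\mu_1=\mu_2$. This proves the claim.

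For $0\le j\le m$, let $E_j$ be the boundary sum with $\tau E$ in the first $j$ places and $E$ in the others. It is a slice disk for $\#_mJ$, and its complement has group $\Z$ by van Kampen's theorem.

For a disk with group $\Z$, all ways of adding an orientable tube are isotopic rel boundary; compare \cite{Boyle}. Indeed, the tube is determined by its guiding arc. After sliding their endpoints together, two such arcs differ by a power of the meridian, which is removed by spinning one end around the disk. Homotopic arcs in a $4$-manifold are isotopic.

Write $E_j^+$ for $E_j$ with a tube added. Placing the tube in the $j$th summand, we can make that summand equal to $F$ in both $E_{j-1}^+$ and $E_j^+$. So these surfaces are isotopic rel boundary. Since $E_m=\tau E_0$, it follows that
\[
E_0^+\simeq E_m^+\simeq\tau(E_0^+),
\]
and $E_0^+$ has genus one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:genus}]
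In an equivariant connected sum, the summing sphere meets each half-axis once and meets the knot in two points exchanged by $\tau$. Its quotient therefore splits each quotient knot as a connected sum, using one half-axis from each summand. By Lemma~\ref{lem:J}, the quotient knots of $\#_mJ$ are $\#_aT_{3,-5}$ and $\#_{m-a}T_{3,-5}$ for some $0\le a\le m$. Their $\varphi$-invariants are $-a$ and $a-m$.

Theorem~\ref{thm:bound}(1) now gives $\eg(\#_mJ)\ge\lceil m/2\rceil$. Since $\#_mJ$ is slice, its signature vanishes, and Theorem~\ref{thm:bound}(2) improves this to $\eg(\#_mJ)\ge m$. The equivariant boundary sum of $m$ pushed-in copies of $F$ has genus $m$, so equality holds. The bound on $\ieg$ is Lemma~\ref{lem:upper}.
\end{proof}

\end{document}
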